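\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbE}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\nrm}[1]{\|#1\|_\infty}
\DeclareMathOperator*{\argmax}{arg\,max}

\begin{document}

\title[Localization of polymers with heavy tails]
{A Direct Proof of Localization for Directed Polymers with Heavy Tails}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the localization theorem of Auffinger
and Louidor for the $1+1$ dimensional directed polymer whose site weights have
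a regularly varying tail of index $\alpha\in(0,2)$. The proof takes place in
the finite system. Nearly optimal curves visit the same heavy sites, so if two
of them were far apart, a convex combination would keep these sites, collect
one more, and beat the optimum. A count of lattice paths then gives exponential
localization. All temperatures are treated together, and the rate is polynomial
in the error parameters. The scaling limit of the favorable curve follows from
a separate short argument.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A \emph{directed polymer} is a random walk whose space-time trajectory is
attracted by i.i.d.\ weights, the \emph{environment}, placed on the sites of
the lattice. A trajectory lowers its \emph{energy} by visiting large weights and
loses \emph{entropy} by making detours to reach them. When the tail of the
weights is regularly varying with index $\alpha\in(0,2)$, a few sites carry
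most of the available energy. Hambly and Martin \cite{HM} found the scaling
limit of this model at zero temperature. Auffinger and Louidor \cite{AL} proved
that at positive temperature the polymer concentrates exponentially fast around
a \emph{favorable curve}, the solution of an energy-entropy variational
problem, and that this curve converges in law.

Localization rests on a \emph{gap}: curves far from the favorable one must be
substantially worse. In \cite{AL} the gap is first found in a limiting Poisson
environment, by compactness and uniqueness of the maximizer. It is then carried
back to the lattice through truncated variational problems, a coupling, and a
construction that deforms curves as the masses move. The passage to the Gibbs
measure uses uniform and conditional large deviation bounds, proved by tilting
and the local limit theorem. The control of small weights and uniqueness at
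zero temperature are imported from \cite{HM}. This scheme was adapted to a
pinning model by Torri \cite{T}, and its variational part was extended to
higher temperatures by Berger and Torri \cite{BT1,BT2}. We know of no other
proof of the localization theorem.

Here we prove localization [Theorem~\ref{thm:loc}] without leaving the lattice.
Varying one weight at a time shows that nearly optimal curves visit the same
heavy sites [Lemma~\ref{lem:iso}]. The convex combinations of two such curves
keep those sites, cost no additional entropy, and sweep out the region between
the two. That region therefore contains no sizable weight, and must be thin
[Lemma~\ref{lem:gap}]. A deterministic inequality, based only on binomial
coefficients, turns the resulting gap into concentration
[Lemma~\ref{lem:count}]. No limit environment, coupling or compactness is
involved, and the rate is explicit. The Poisson environment enters only in the
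scaling limit [Theorem~\ref{thm:limit}], where it remains just to identify
subsequential limits.

Several of the tools are borrowed, although we prove them in the form needed.
Lemma~\ref{lem:iso} is the isolation argument of Mulmuley, Vazirani and
Vazirani \cite{MVV}, developed for continuous weights by Beier and V\"ocking
\cite{BV}. Its qualitative form excludes ties in \cite{HM,AL}. The estimate on
small weights [Lemma~\ref{lem:light}] replaces
\cite[Lemma~3.1 and Proposition~3.3]{HM}. It combines Martin's integration over
levels \cite{M} with the classical first moment bound for increasing sequences,
also used in \cite{BT1}. The binomial estimates are those of the method of
types \cite[Section~2.1]{DZ}. Strict convexity of the entropy in \cite{AL}, and
density of the masses in \cite{HM}, were used to prove uniqueness. Our
contribution is the sweeping argument which, together with isolation, produces
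the gap in the finite system, and the direct counting inequality.

The sweeping argument is planar. Like the theorems stated and proved in
\cite{AL}, ours concern dimension $1+1$.

\section{Setup and Results}
\label{sec:setup}

Throughout, $n$ is a positive even integer. Let
$\cD=\{(x,y):|y|\le\min(x,1-x)\}$. A \emph{site} is a point
$(j/n,k/n)\in\cD$ with $j,k$ integers, $j+k$ even and $0<j<n$. There are
$N_n=(n/2+1)^2-2$ sites. A \emph{curve} is a $1$-Lipschitz function on $[0,1]$
that vanishes at both ends, and we identify it with its graph. The curves form
a convex set $\cL^0$, compact in the supremum norm. A \emph{path} is a curve
with constant slope $1$ or $-1$ on each interval $[j/n,(j+1)/n]$.

The environment $\sigma_n$ is a measure giving the sites i.i.d.\ positive
weights. Their common law is absolutely continuous, does not depend on $n$, and
satisfies
\[
 \bbP(\sigma_n(\{z\})>t)=t^{-\alpha}L(t),\qquad \alpha\in(0,2),
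\]
with $L$ slowly varying at infinity. The scale $b_n$ of the largest weight is
fixed by $N_n\bbP(\sigma_n(\{z\})>b_n)\to1$. For $\beta\in[0,\infty)$ the
polymer measure is the probability measure on paths
\[
 \mu_{n,\beta}(s)=Q_{n,\beta}^{-1}\exp(\beta\sigma_n(s)).
\]
The entropy cost of a curve is
\[
 E(\gamma)=\int_0^1e(\gamma'(x))\,dx,\qquad
 e(a)=\tfrac12\big[(1+a)\log(1+a)+(1-a)\log(1-a)\big],
\]
and the favorable curve is
\[
 \gamma^*_{n,\beta}
 =\argmax_{\gamma\in\cL^0}\big(\beta\sigma_n(\gamma)-nE(\gamma)\big).
\]
It is almost surely well defined, by Proposition~\ref{prop:exist}.

\begin{thm}
\label{thm:loc}
Given $\epsilon,\delta>0$, there are $\nu>0$ and $n_0$ such that, for every
$n\ge n_0$ and every $\beta\in[0,\infty)$, the inequality
\[
 \mu_{n,\beta}\big(\nrm{s-\gamma^*_{n,\beta}}>\delta\big)
 \le\exp\big(-\nu(n+b_n\beta)\big)
\]
holds with probability at least $1-\epsilon$. For $\epsilon,\delta\le1/2$ one
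can take $\nu=(\epsilon\delta)^p$, where $p$ depends only on $\alpha$.
\end{thm}

Theorem~2.1 of \cite{AL} concerns sequences $\beta_n$ with
\begin{equation}
\label{eq:beta}
 b_n\beta_n/n\longrightarrow\bar\beta\in[0,\infty].
\end{equation}
It gives the bound $\exp(-\nu n)$ if $\bar\beta<\infty$ and
$\exp(-\nu b_n\beta_n)$ if $\bar\beta=\infty$. Both are contained in
Theorem~\ref{thm:loc}.

To describe the limit, let $T_1<T_2<\cdots$ be the points of a rate one Poisson
process on $(0,\infty)$ and put $V^i=T_i^{-1/\alpha}$. Let $Z^1,Z^2,\dots$ be
i.i.d.\ uniform points of $\cD$, independent of $(T_i)$. We call them
\emph{atoms} and set $\pi_\infty=\sum_iV^i\delta_{Z^i}$. Define
\begin{equation}
\label{eq:hat}
 \widehat\gamma_{\bar\beta}=
 \begin{cases}
  \argmax_{\gamma\in\cL^0}\big(\bar\beta\pi_\infty(\gamma)-E(\gamma)\big),
     &\bar\beta<\infty,\\
  \argmax_{\gamma\in\cL^0}\pi_\infty(\gamma),&\bar\beta=\infty.
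 \end{cases}
\end{equation}
The next two statements are Theorem~2.2 and Corollary~2.3 of \cite{AL}.

\begin{thm}
\label{thm:limit}
Let $\bar\beta\in[0,\infty]$. Almost surely $\pi_\infty$ is bounded on $\cL^0$
and the maximizer in \eqref{eq:hat} exists and is unique. Under
\eqref{eq:beta}, $\gamma^*_{n,\beta_n}\Rightarrow\widehat\gamma_{\bar\beta}$ in
$\cL^0$.
\end{thm}

\begin{cor}
\label{cor:path}
Let $S_n$ have conditional law $\mu_{n,\beta_n}$ given $\sigma_n$. Under
\eqref{eq:beta}, $S_n\Rightarrow\widehat\gamma_{\bar\beta}$ in $\cL^0$.
\end{cor}

\subsection{Organization of the paper}
Section~\ref{sec:prelim} fixes notation and states some elementary facts, which
are verified in Section~\ref{sec:deferred}. Theorem~\ref{thm:loc} is proved in
Section~\ref{sec:loc}. Theorem~\ref{thm:limit} and Corollary~\ref{cor:path} are
proved in Section~\ref{sec:limit}.

\section{Preliminaries}
\label{sec:prelim}

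\subsection{Chains and Polygons}
\label{sub:chains}
A \emph{chain} is a finite subset $C$ of a curve. Its \emph{polygon}
$\Gamma_C$ is the curve that interpolates linearly between $(0,0)$, the points
of $C$, and $(1,0)$.

\begin{prop}
\label{prop:E}
\leavevmode
\begin{enumerate}
\item $E$ is convex and lower semicontinuous, and $E(\gamma)\ge2\nrm\gamma^2$.
\item If a chain $C$ lies on $\gamma$, then $E(\Gamma_C)\le E(\gamma)$, with
equality only if $\gamma=\Gamma_C$.
\item The number $\Omega(C)$ of paths containing a chain of sites $C$ satisfies
\[
 (n+1)^{-|C|-1}\exp(-nE(\Gamma_C))\le2^{-n}\Omega(C)\le\exp(-nE(\Gamma_C)).
\]
\end{enumerate}
\end{prop}

\begin{prop}
\label{prop:exist}
For each $n$ and $\beta$, almost surely $\gamma^*_{n,\beta}$ exists, is unique,
and is the polygon of a chain of sites.
\end{prop}

\subsection{Scaled Weights, the Remainder and the Gap}
Put $\pi_n=\sigma_n/b_n$, $w_z=\pi_n(\{z\})$ and $q_n(t)=\bbP(w_z>t)$. For every
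$\eta>0$,
\begin{equation}
\label{eq:tail}
 N_nq_n(t)\longrightarrow t^{-\alpha}\qquad\text{uniformly in }t\ge\eta.
\end{equation}
Pointwise convergence is regular variation. It is uniform because the functions
are monotone and the limit is continuous and vanishes at infinity. The most
that a curve can collect from weights not exceeding $\eta$ is the
\emph{remainder}
\[
 R_n(\eta)=\max_{\gamma\in\cL^0}\sum_{z\in\gamma}w_z\one\{w_z\le\eta\}.
\]

Given $n$ and $\beta$, we write
\[
 \lambda=b_n\beta,\qquad W=\lambda\pi_n-nE,\qquad
 \gamma^*=\gamma^*_{n,\beta},\qquad W^*=W(\gamma^*)=\max W.
\]
A curve $\gamma$ is \emph{$\kappa$-optimal} if $W(\gamma)\ge W^*-\kappa\lambda$.
The \emph{gap} at distance $\delta$ is
\[
 G(\delta)=\inf\big\{W^*-W(\gamma):\nrm{\gamma-\gamma^*}>\delta\big\},
 \qquad\inf\emptyset=\infty.
\]

\section{Localization}
\label{sec:loc}

We state four lemmas, derive Theorem~\ref{thm:loc} from them, and then prove
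them in turn. In this section $o(1)$ denotes a quantity that tends to $0$ as
$n\to\infty$ and does not depend on $\beta$.

The first lemma says that light sites contribute little.

\begin{lem}
\label{lem:light}
For every $\eta>0$ we have $\bbE R_n(\eta)\le c_\alpha\eta^{1-\alpha/2}+o(1)$,
where $c_\alpha=48/(2-\alpha)$.
\end{lem}

The second says that nearly optimal curves agree at the heavy sites.

\begin{lem}
\label{lem:iso}
Let $\beta,\eta,\kappa>0$. Outside an event of probability at most
$4\kappa\eta^{-1-\alpha}+o(1)$, all $\kappa$-optimal curves visit the same set
of sites $z$ with $w_z>\eta$.
\end{lem}

Together they yield the gap. This is the main step.

\begin{lem}
\label{lem:gap}
Let $\epsilon,\delta\in(0,1/2]$. There is $\kappa\ge(\epsilon\delta)^{p'}$,
independent of $n$ and $\beta$, such that
$\bbP(G(\delta)<\kappa\lambda)\le3\epsilon+o(1)$. Here $p'$ depends only on
$\alpha$.
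\end{lem}

The last lemma is deterministic.

\begin{lem}
\label{lem:count}
Let $\delta,\eta>0$ and let $h$ be the number of sites with $w_z>\eta$. Then
\[
 \mu_{n,\beta}\big(\nrm{s-\gamma^*}>\delta\big)
 \le(n+1)^{2h+3}\exp\big(2\lambda R_n(\eta)-G(\delta)\big).
\]
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:loc}]
We may assume $\epsilon,\delta\le1/2$. Let
$K=((1+c_\alpha)/\epsilon)^{2/\alpha}$. By \eqref{eq:tail},
Lemma~\ref{lem:light} and Markov's inequality,
\[
 \bbP\Big(\max_{\cL^0}\pi_n>K\Big)\le N_nq_n(K)+\bbP(R_n(K)>K)
 \le K^{-\alpha}+c_\alpha K^{-\alpha/2}+o(1)\le\epsilon+o(1).
\]
Suppose that $\max\pi_n\le K$. As $W^*\ge W(0)\ge0$,
Proposition~\ref{prop:E}(1) gives, for every curve $\gamma$,
\begin{align*}
 W^*-W(\gamma)\ge-W(\gamma^*)-W(\gamma)
 &\ge2n\big(\nrm{\gamma^*}^2+\nrm\gamma^2\big)-2K\lambda\\
 &\ge n\nrm{\gamma-\gamma^*}^2-2K\lambda.
\end{align*}
With Lemma~\ref{lem:gap}, this shows that outside an event of probability
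$4\epsilon+o(1)$ we have both $\kappa\lambda\le G(\delta)$ and
$\delta^2n\le G(\delta)+2K\lambda$. These imply
\[
 G(\delta)\ge2\nu(n+\lambda),\qquad\text{where}\quad
 2\nu=\frac{\kappa\delta^2}{\delta^2+\kappa+2K}.
\]
Define $\eta$ by $c_\alpha\eta^{1-\alpha/2}=\epsilon\nu/2$. By
Lemma~\ref{lem:light}, and because $\bbE h=N_nq_n(\eta)$ is bounded in $n$, we
have
\[
 2R_n(\eta)\le\nu\qquad\text{and}\qquad(2h+3)\log(n+1)\le\nu n
\]
outside a further event of probability $\epsilon+o(1)$. The bound of
Lemma~\ref{lem:count} is then at most $\exp(-\nu(n+\lambda))$. Replacing
$\epsilon$ by $\epsilon/6$ proves the first assertion. The second follows from
the formula for $\nu$: since $\epsilon\delta\le1/4$, factors depending only on
$\alpha$ can be absorbed into the exponent $p$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:light}]
Let $\ell(t)$ be the largest size of a chain of sites with $w_z>t$. Writing
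$w_z\one\{w_z\le\eta\}\le\int_0^\eta\one\{w_z>t\}\,dt$, we see that
$R_n(\eta)\le\int_0^\eta\ell(t)\,dt$.

Along a chain of sites, both coordinates $n(x\pm y)/2\in\{0,\dots,n/2\}$ are
nondecreasing. Hence there are at most
$\binom{n/2+k}{k}^2\le(6n/k)^{2k}$ such chains of size $k\le n$, and none of
larger size. With $a=6n\sqrt{q_n(t)}$, a union bound gives
\[
 \bbE\ell(t)\le\sum_{k\ge1}\min\{1,(a/k)^{2k}\}
 \le\int_0^\infty\min\{1,(a/x)^2\}\,dx=12n\sqrt{q_n(t)}.
\]
Karamata's theorem \cite[Proposition~1.5.8]{BGT} states that
$\int_0^xf\sim xf(x)/(1-\rho)$ as $x\to\infty$, if $f$ is locally bounded on
$[0,\infty)$ and regularly varying with index $-\rho>-1$. Apply it to the square
root of the tail of the weights, with $\rho=\alpha/2$ and $x=\eta b_n$. Using
\eqref{eq:tail} and $n^2\sim4N_n$, we obtain
\[
 \bbE R_n(\eta)\le12n\int_0^\eta\sqrt{q_n(t)}\,dt
 \sim\frac{12n\eta\sqrt{q_n(\eta)}}{1-\alpha/2}
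 \longrightarrow c_\alpha\eta^{1-\alpha/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:iso}]
For a site $z$, let $W^z$ be the functional $W$ with $w_z$ set to zero, and put
\[
 A_z=\max_{\gamma\ni z}W^z(\gamma),\qquad B_z=\max_{\gamma}W^z(\gamma).
\]
By Proposition~\ref{prop:E}(2) these are maxima over finitely many polygons.
They depend only on the weights at the other sites. If one $\kappa$-optimal
curve visits $z$ and another does not, then $\lambda w_z+A_z$ and $B_z$ both lie
in $[W^*-\kappa\lambda,W^*]$, so that
\[
 |w_z-(B_z-A_z)/\lambda|\le\kappa.
\]
Given the other weights, this confines $w_z$ to a fixed interval of length
$2\kappa$. By \eqref{eq:tail}, the probability that this happens at some site
with $w_z>\eta$ is at most
\[
 N_n\sup_{t\ge\eta}\big(q_n(t)-q_n(t+2\kappa)\big)
 \le2\alpha\kappa\eta^{-1-\alpha}+o(1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:gap}]
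Since $G(\delta)\ge0$, we may assume $\lambda>0$. Cut the square $\cD$ into
$m^2$ congruent square cells, where $m=\lceil2/\delta\rceil$. Define
$u,\eta,\kappa$ successively by
\[
 u^\alpha=\epsilon m^{-4},\qquad
 c_\alpha\eta^{1-\alpha/2}=\epsilon u/2,\qquad
 \kappa=\min\{u/2,\ \epsilon\eta^{1+\alpha}/4\}.
\]
Each is bounded below by a power of $\epsilon\delta$ depending only on
$\alpha$. Consider the events:
\begin{itemize}
\item[(a)] every cell contains a site with $w_z>u$;
\item[(b)] $R_n(\eta)\le u/2$;
\item[(c)] all $\kappa$-optimal curves visit the same set $C$ of sites with
$w_z>\eta$.
\end{itemize}
A cell contains $(1+o(1))N_n/m^2$ sites, so (a) fails with probability at most
\[
 m^2\exp(-u^{-\alpha}/m^2)+o(1)\le m^4u^\alpha+o(1)=\epsilon+o(1).
\]
Lemmas~\ref{lem:light} and~\ref{lem:iso} give the same bound for (b) and (c).
It suffices to show that when all three hold, every $\kappa$-optimal curve
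$\gamma$ satisfies $\nrm{\gamma-\gamma^*}\le\delta$.

Suppose instead that $|\gamma(x_0)-\gamma^*(x_0)|>\delta$, and let $y_0$ be the
average of $\gamma(x_0)$ and $\gamma^*(x_0)$. By the Lipschitz condition, the
square $\{|x-x_0|+|y-y_0|\le\delta/2\}$ lies in $\cD$, strictly between the two
curves. It is a copy of $\cD$ scaled by $\delta\ge2/m$, so it contains a cell,
and hence a site $z$ with $w_z>u$. Choose $t\in(0,1)$ so that the curve
\[
 \gamma_t=t\gamma+(1-t)\gamma^*
\]
passes through $z$. This curve also contains $C$, and $z\notin C$. Thus
$\pi_n(\gamma_t)>\pi_n(C)+u$. On the other hand, by (b) and (c), both
$\pi_n(\gamma)$ and $\pi_n(\gamma^*)$ are at most $\pi_n(C)+u/2$. Convexity of
$E$ now gives
\[
 W(\gamma_t)>tW(\gamma)+(1-t)W(\gamma^*)+\lambda u/2
 \ge W^*+\lambda(u/2-\kappa)\ge W^*,
\]
which is impossible.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:count}]
Let $H=\{z:w_z>\eta\}$ and $R=R_n(\eta)$. Keep in the partition function only
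the paths containing $C^*=H\cap\gamma^*$. As
$\pi_n(C^*)\ge\pi_n(\gamma^*)-R$, Proposition~\ref{prop:E}(2) and (3) give
\begin{equation}
\label{eq:lower}
 Q_{n,\beta}\ge\Omega(C^*)\exp(\lambda\pi_n(C^*))
 \ge2^n(n+1)^{-h-1}\exp(W^*-\lambda R).
\end{equation}

Now let $s$ be a path with $\nrm{s-\gamma^*}>\delta$. Both $s$ and $\gamma^*$
are linear between consecutive multiples of $1/n$, so $s$ visits a site
$z=(x,y)$ with $|y-\gamma^*(x)|>\delta$. Take the first such site and assign to
$s$ the chain $C=(H\cap s)\cup\{z\}$. Then
\[
 \nrm{\Gamma_C-\gamma^*}>\delta\qquad\text{and}\qquad
 \pi_n(s)\le\pi_n(\Gamma_C)+R.
\]
By Proposition~\ref{prop:E}(3), the paths to which a given $C$ is assigned
contribute to $Q_{n,\beta}$ at most
\[
 2^n\exp\big(W(\Gamma_C)+\lambda R\big)
 \le2^n\exp\big(W^*-G(\delta)+\lambda R\big).
\]
At most $2^hN_n\le(n+1)^{h+2}$ chains occur. Sum over them and divide by
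\eqref{eq:lower}.
\end{proof}

\section{The Limit Distribution}
\label{sec:limit}

List the weights $w_z$ in decreasing order as $V_n^1,V_n^2,\dots$, and let
$Z_n^i$ be their positions. For $i>N_n$ put $V_n^i=0$ and $Z_n^i=(0,0)$. We use
the classical convergence of extremes: in the product topology,
\begin{equation}
\label{eq:extremes}
 X_n:=(V_n^i,Z_n^i)_{i\ge1}\ \Rightarrow\ X:=(V^i,Z^i)_{i\ge1}.
\end{equation}
Indeed, the positions form a uniform ordering of the sites, independent of the
values. The variables $N_nq_n(w_z)$ are i.i.d.\ uniform on $[0,N_n]$, so their
lowest order statistics converge in law to $(T_i)$, and \eqref{eq:tail} applies.

Fix $\bar\beta$ and a sequence $\beta_n$ satisfying \eqref{eq:beta}. Let
$\theta_n=b_n\beta_n/(n+b_n\beta_n)$ and $\theta=\lim\theta_n\in[0,1]$, and set
\[
 F_n=\theta_n\pi_n-(1-\theta_n)E,\qquad F=\theta\pi_\infty-(1-\theta)E.
\]
Then $\gamma_n^*=\gamma^*_{n,\beta_n}$ maximizes $F_n$, and in both cases
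\eqref{eq:hat} is the problem of maximizing $F$. The first lemma below is the
usual argument for convergence of maximizers, with the stability of finite
chains from \cite[Proposition~3.2]{HM}. The second repeats the argument for the
gap with $\kappa=0$.

\begin{lem}
\label{lem:sub}
If $(X_n,\gamma_n^*)\Rightarrow(X,\gamma)$ along a subsequence, then almost
surely $\pi_\infty$ is bounded on $\cL^0$ and $\gamma$ maximizes $F$.
\end{lem}

\begin{lem}
\label{lem:unique}
Almost surely, if $\pi_\infty$ is bounded on $\cL^0$ then $F$ has at most one
maximizer.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
By \eqref{eq:extremes} and compactness of $\cL^0$, every subsequence of
$(X_n,\gamma^*_n)$ has a further subsequence converging in law to a pair
$(X,\gamma)$. By the two lemmas, almost surely $\pi_\infty$ is bounded and
$\gamma$ is the only maximizer of $F$. The conditional law of $\gamma$ given $X$
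is therefore a point mass. So $\widehat\gamma_{\bar\beta}$ is almost surely a
well-defined measurable function of $X$, and every subsequential limit of
$\gamma_n^*$ has its law.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:path}]
By Theorem~\ref{thm:loc},
$\bbP(\nrm{S_n-\gamma_n^*}>\delta)\le\epsilon+\exp(-\nu n)$ for large $n$. Thus
$\nrm{S_n-\gamma_n^*}\to0$ in probability, and Theorem~\ref{thm:limit} applies.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sub}]
All limits in $n$ are along the subsequence. By Skorokhod's representation
theorem we may assume that the convergence is almost sure. Note that $X_n$
determines $\pi_n$, $R_n$ and $\gamma_n^*$. Put $r(\eta)=\liminf_nR_n(\eta)$.
Fatou's lemma and Lemma~\ref{lem:light} give
$\bbE r(\eta)\le c_\alpha\eta^{1-\alpha/2}$. Since $r$ is monotone, almost
surely it is finite and $r(\eta)\to0$ as $\eta\downarrow0$.

Almost surely the points $(0,0),(1,0),Z^1,Z^2,\dots$ have distinct abscissae and
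no two of them lie on a line of slope $\pm1$. Hence, if $C=\{Z^i:i\in I\}$ is a
chain, then so is $C_n=\{Z_n^i:i\in I\}$ for large $n$, and
\begin{equation}
\label{eq:chain}
 \pi_n(C_n)\to\pi_\infty(C),\qquad E(\Gamma_{C_n})\to E(\Gamma_C).
\end{equation}
Given $\eta>0$, choose $k$ with $V^k<\eta$. For large $n$ we have $V_n^k<\eta$,
so every curve $\phi$ satisfies
\begin{equation}
\label{eq:split}
 \pi_n(\phi)\le\sum_{i\le k}V_n^i\one\{Z_n^i\in\phi\}+R_n(\eta).
\end{equation}
Taking $\phi=\Gamma_{C_n}$ shows that
$\pi_\infty(C)\le V^1+\dots+V^k+r(\eta)$ for every chain of atoms $C$. Thus
$\pi_\infty$ is bounded on $\cL^0$.

Next take $\phi=\gamma_n^*$ in \eqref{eq:split}. If $Z^i\notin\gamma$, then
$Z_n^i\notin\gamma_n^*$ for large $n$. Letting $n\to\infty$ and then
$\eta\downarrow0$, we get $\liminf_n\pi_n(\gamma_n^*)\le\pi_\infty(\gamma)$.
Together with \eqref{eq:chain} and lower semicontinuity of $E$, this gives, for
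every chain of atoms $C$,
\[
 \theta\pi_\infty(C)-(1-\theta)E(\Gamma_C)
 \le\liminf_nF_n(\Gamma_{C_n})\le\liminf_nF_n(\gamma_n^*)\le F(\gamma).
\]
Finally, let $\phi$ be any curve and let $C$ increase to the set of atoms on
$\phi$. As $E(\Gamma_C)\le E(\phi)$, we conclude that $F(\phi)\le F(\gamma)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:unique}]
If $\theta=0$, the only maximizer is the zero curve. Let $\theta>0$. Write $F^i$
for $F$ with $V^i$ set to zero, and put $A_i=\sup_{\phi\ni Z^i}F^i(\phi)$ and
$B_i=\sup_\phi F^i(\phi)$. By Proposition~\ref{prop:E}(2), both suprema may be
restricted to the countably many polygons of chains of atoms. They are thus
measurable functions of $(T_j)_{j\ne i}$ and $(Z^j)_{j\ge1}$. Given these
variables, $T_i$ is uniform on $(T_{i-1},T_{i+1})$, where $T_0=0$. Hence
$\{\theta V^i+A_i=B_i<\infty\}$ is a null event. It occurs whenever
$\pi_\infty$ is bounded and $Z^i$ lies on one maximizer but not on another. So
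we may assume that all maximizers visit the same atoms.

The atoms are almost surely dense in $\cD$. If there were two maximizers, some
$Z^i$ would lie strictly between them. Their convex combination $\phi$ through
$Z^i$ would retain all their atoms, and convexity of $E$ would give
$F(\phi)\ge\max F+\theta V^i$, a contradiction.
\end{proof}

\section{Proofs for Subsection~\ref{sub:chains}}
\label{sec:deferred}

\begin{proof}[Proof of Proposition~\ref{prop:E}]
The function $e$ is continuous on $[-1,1]$, with $e(0)=e'(0)=0$ and
$e''(a)=(1-a^2)^{-1}\ge1$. So $E$ is convex, and
\[
 E(\gamma)\ge\frac12\int_0^1|\gamma'|^2
 \ge\frac12\Big(\int_0^1|\gamma'|\Big)^2\ge2\nrm\gamma^2.
\]
Part (2) is Jensen's inequality for the strictly convex function $e$, applied on
each edge of $\Gamma_C$. Let $\gamma^{(k)}$ interpolate $\gamma$ linearly at the
multiples of $1/k$. Its derivative tends to $\gamma'$ almost everywhere, so (2)
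and bounded convergence give $E(\gamma)=\sup_kE(\gamma^{(k)})$. Each term is
continuous in $\gamma$, so $E$ is lower semicontinuous.

For (3), consider an edge of $\Gamma_C$ with slope $a$ and horizontal length
$l/n$. A path can join its endpoints in $\binom lj$ ways, where $j=l(1+a)/2$.
Now
\[
 2^{-l}\exp(l\,e(a))\binom lj=\binom lj(j/l)^j(1-j/l)^{l-j}
\]
is the largest of the $l+1$ probabilities of the binomial law with parameters
$l$ and $j/l$. It therefore lies in $[1/(n+1),1]$. Multiply over the $|C|+1$
edges.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:exist}]
Let $C$ be the set of sites on a curve $\gamma$. By
Proposition~\ref{prop:E}(2), $W(\Gamma_C)\ge W(\gamma)$, strictly unless
$\gamma=\Gamma_C$. There are finitely many chains of sites, so the maximum is
attained, and every maximizer is the polygon of the set of sites it visits. Two
maximizers would give chains $C\ne C'$ with
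\[
 \beta\big(\sigma_n(C)-\sigma_n(C')\big)=n\big(E(\Gamma_C)-E(\Gamma_{C'})\big).
\]
For $\beta>0$ this has probability zero, since the weights are independent with
a continuous law. For $\beta=0$ the only maximizer is the zero curve.
\end{proof}

\end{document}
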